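\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\poleq}{\textup{\textsc{PolEqv}}}
\newcommand{\ceqv}{\textup{\textsc{Ceqv}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Polynomial equivalence in congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial equivalence problem of a finite algebra asks whether two terms
with constants define the same function. Its complexity depends on the
signature, which is why the general theory was developed for circuits instead
of terms. We treat terms in an arbitrary signature, for all algebras from
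congruence modular varieties. We give a structural condition whose failure
makes the problem as hard as parameterised clique, and which otherwise yields
a normal form of polynomial size. Under the Constant Degree Hypothesis this
determines exactly when random evaluation solves the problem. It also gives
complete complexity dichotomies for quasigroups and loops, and for terms of
logarithmic depth over all the algebras considered.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether an identity holds in an algebra is a basic task of symbolic
computation. For a fixed finite algebra $\m A$, the problem $\poleq(\m A)$ asks
whether two polynomials, that is, terms with constants, define the same
function. It lies in \textsf{co-NP}, and one would like to read its exact
complexity off the structure of $\m A$.

The difficulty is that the answer depends on the signature. The problem is in
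\textsf{P} for the group $A_4$, but it becomes \textsf{co-NP}-complete when the
commutator is made a basic operation \cite{HS}. Idziak and Krzaczkowski
\cite{IK} removed this dependence by encoding polynomials as circuits, and began
to classify the resulting problem $\ceqv$ in congruence modular varieties.
Kawa\l{}ek, Kompatscher and Krzaczkowski \cite{KKK} solved it in polynomial time
for $2$-nilpotent algebras.

The strongest general results are due to Idziak, Kawa\l{}ek and Krzaczkowski
\cite{IKK25}. Say that $\m A$ has \emph{rank at most two} if it has a
supernilpotent congruence with a supernilpotent quotient. They showed that
$\ceqv(\m A)$ has a randomised polynomial time algorithm exactly when $\m A$ is
nilpotent of rank at most two. They also showed that $\poleq(\m G)$ has one, for
a group $\m G$, exactly when $\m G$ has rank at most two. The algorithms assume
the Constant Degree Hypothesis (CDH) of \cite{BST}. The lower bounds, which
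build on \cite{Wei,IKKW,Kom}, are stated under the Exponential Time Hypothesis,
whose refutation was announced in October 2026 \cite{OAI}.

This paper returns to terms and allows every signature. We single out the
\emph{gentle} algebras. These have rank at most two, and the translations of
their basic operations satisfy three conditions (Definition~\ref{df-gentle}).
We also call an algebra \emph{rigid} if, roughly speaking, the invertibility of
a long composition of translations does not depend on their parameters. For a
finite algebra $\m A$ from a congruence modular variety we prove the following.
\begin{itemize}
\item If $\m A$ is not gentle, then parameterised clique reduces to the
complement of $\poleq(\m A)$. So the problem is not in \textsf{P} unless
$\mathsf{FPT}=\mathsf{W[1]}$.
\item If $\m A$ is gentle, then its polynomials have a normal form of polynomial
size, built from cosets and equations of bounded degree.
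\item Under CDH, evaluation at polynomially many random points solves
$\poleq(\m A)$ if and only if $\m A$ is gentle and rigid.
\item Under CDH, polynomials of depth $h$ can be compared in randomised time
$2^{O(h)}$ if $\m A$ has rank at most two. For any other $\m A$, such an
algorithm would give a randomised fixed-parameter algorithm for clique.
\end{itemize}
The first two statements are unconditional. Rigidity is automatic for
quasigroups, so we obtain a full dichotomy for all finite quasigroups and loops.
The two classifications of \cite{IKK25} quoted above follow as well, with the
hardness of clique in place of the Exponential Time Hypothesis.

Two questions are not settled here. We do not prove CDH, and for gentle algebras
that are not rigid we obtain the normal form but no algorithm.

Several ingredients have predecessors. Conjunctions of exponential size that
arise from two different primes go back to \cite{BST}, and were built in Maltsev
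algebras in \cite{Kom,IKK22}. The use of polymorphisms for systems of equations
follows \cite{LZ}. Circuits over solvable algebras are expanded into sums over
paths in \cite{KK}. The step from lower bounds for conjunction to random
evaluation is taken from \cite{IKKW2}. The main new step is
Lemma~\ref{lm-degree}, which bounds the degree of arbitrarily long compositions
of translations.

\section{Definitions and notation}

All algebras are finite, have a finite signature and generate congruence modular
varieties. We use \cite{FM} for commutator theory and \cite{HM} for minimal sets.
Polynomials are given as trees. The word \emph{bounded} and the $O$-notation
refer to constants that depend only on the algebra. In a finite semigroup,
$\omega$ is an exponent that makes every element idempotent. Inverses in
subgroups are then powers with exponent $2\omega-1$. Idempotents are ordered by
$f'\leq f$ iff $f'=ff'f$.

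A solvable algebra has a Maltsev term $d$, so that $d(x,y,y)=d(y,y,x)=x$. In a
Maltsev algebra congruences permute and reflexive compatible relations are
congruences. The congruence $\Theta(a,b)$ consists of the pairs
$(\po f(a),\po f(b))$ with $\po f$ a unary polynomial. If
$[\Theta(a,b),\Theta(u,v)]\not\leq\alpha$, then some binary polynomial satisfies
\begin{equation}\label{eq-binary}
\po p(u,a)=\po p(v,a),\qquad (\po p(u,b),\po p(v,b))\notin\alpha
\end{equation}
\cite[Section 6]{AM}. In a nilpotent algebra, $d(x,y,b)=b$ holds only if $x=y$.

Every prime quotient $\alpha\prec\beta$ has a minimal set $U=\po e_U(A)$, where
$\po e_U$ is an idempotent unary polynomial. We need the following facts
\cite[Chapters 2, 4, 8, 13]{HM}.
\begin{itemize}
\item[(M1)] Every pair in $\beta\setminus\alpha$ is kept outside $\alpha$ by some
unary polynomial with range in $U$. A unary polynomial that maps one pair of
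$(\beta\setminus\alpha)|_U$ into $\alpha$ maps all of $\beta|_U$ into $\alpha$.
\item[(M2)] If the quotient is nonabelian, then $|U|=2$ and both lattice
operations on $U$ are given by polynomials.
\item[(M3)] Let the quotient be abelian and the algebra Maltsev. There is a
prime $p$, the \emph{characteristic}, such that each $\beta$-class modulo
$\alpha$ is an elementary abelian $p$-group with $d(x,y,z)=x-y+z$. Projective
quotients have the same characteristic, and so has every prime quotient that is
nontrivial on $U$. Each class of $\beta|_U$, called a \emph{trace}, is modulo
$\alpha$ polynomially equivalent to a one-dimensional vector space of
characteristic $p$. A unary polynomial that maps $U$ into $U$ either permutes
$U$, or maps $\beta|_U$ into $\alpha$ and has a power that is constant on $U$.
\end{itemize}

We call a congruence $\theta$ \emph{supernilpotent} if
\begin{itemize}
\item[(S1)] $[\theta,\beta]\leq\alpha$ for every prime quotient
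$\alpha\prec\beta$, and
\item[(S2)] for every meet irreducible congruence $\mu$, all prime quotients
between $\mu$ and $\mu\vee\theta$ have the same characteristic.
\end{itemize}
By \cite{MS} this agrees with the definition through higher commutators. An
algebra $\m B$ is supernilpotent iff it is a direct product of nilpotent algebras
$\m B_q$ of $q$-power order, one for each prime $q$ \cite{Kea,AM}. This
decomposition is unique and passes to quotients. We write $x^{(q)}$ for the
$q$-component of an element or a tuple. For $z\in B$, the map that keeps
$x^{(q)}$ and replaces the other components by those of $z$ is a polynomial.
Indeed, the order of $u\mapsto d(u,z,x)$ on $B_r$ is a power of $r$, so one can
apply a suitable power of this permutation to $z$.

A function $A^n\to\F_q$ has \emph{degree} at most $D$ if it is a sum of functions
that depend on at most $D$ variables each. A map from $Z\subseteq A^n$ to a
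finite set is \emph{$q$-simple of degree $D$} if the indicator of each of its
fibres agrees on $Z$ with such a function. Any function of $r$ such maps is
$q$-simple of degree $rD$. The polynomial operations of a nilpotent algebra of
$q$-power order are $q$-simple of bounded degree \cite{Aic}. Hence:
\begin{itemize}
\item[(D)] Applying a polynomial operation of a fixed nilpotent algebra of
$q$-power order to any number of $q$-simple maps of degree $D$ gives a $q$-simple
map of degree $O(D)$. This includes products in a fixed $q$-group.
\end{itemize}

We write $[\Phi]$ for the indicator of a condition $\Phi$. The \emph{Constant
Degree Hypothesis} states that for every $D$, prime $p$ and $m$ coprime to $p$,
an identity
\[
x_1\cdots x_t=\sum_{i=1}^s c_i\,[P_i(\ov x)=0]\qquad(\ov x\in\{0,1\}^t)
\]
over $\F_p$, with polynomials $P_i$ over $\Z_m$ of degree at most $D$, requires
$s\geq2^{\Omega(t)}$.

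We call $\poleq(\m A)$ \emph{clique-hard} if from an $n$-vertex graph and a
number $k$ one can compute, in time $2^{O(k^2)}n^{O(1)}$, two polynomials that
are inequivalent iff the graph has a $k$-clique. A \textsf{co-NP}-complete
problem is clique-hard. Since clique is $\mathsf{W[1]}$-complete \cite{DF}, a
clique-hard problem is not in \textsf{P} unless $\mathsf{FPT}=\mathsf{W[1]}$.

\section{The structure of conjunctions}

In this section we show that the problem is hard unless $\m A$ has rank at most
two. An identity must hold in $\m A$ itself and not only in a quotient, so we
need conjunctions that take exactly two values.

\begin{lm}\label{lm-test}
Let $\alpha\prec\beta$ be an abelian prime quotient of a Maltsev algebra, with
centraliser $\gamma=(\alpha:\beta)$. Let $0,c$ lie in a trace $T$, with
$(0,c)\notin\alpha$. Consider $t$ conditions on $\ov x$, each a Boolean
combination of boundedly many conditions of the forms
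\[
\po t(\ov x)\mathrel\gamma a\qquad\text{and}\qquad
\po p(0,\ov x)\mathrel\alpha\po p(c,\ov x).
\]
Here $\po t$ and $\po p(z,\ov x)$ have size at most $L$, and $z$ occurs in
$\po p$ boundedly often. Then one can compute a polynomial of size $2^{O(t)}L$
that equals $c$ where all $t$ conditions hold and $0$ elsewhere. If $L$ is
bounded, its depth is $O(t)$.
\end{lm}

\begin{proof}
Let $\mathbb K$ be the field of the vector space $T/\alpha$, with origin $0$. For
a polynomial $\po p(z,\ov x)$ put
\[
\po p^\circ(z,\ov x)=\po e_U\,d(\po p(z,\ov x),\po p(0,\ov x),0).
\]
For fixed $\ov x$ this maps $U$ into $U$ and fixes $0$. So it acts on $T/\alpha$
as a scalar $m_{\po p}(\ov x)\in\mathbb K$, which we call the \emph{multiplier}
of $\po p$. Constants are multipliers. Sums and products of multipliers are
obtained from $d(\po p^\circ,0,\po q^\circ)$ and by composition. Hence every
function of boundedly many multipliers is a multiplier.

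A pair in $\beta\setminus\alpha$ generates $\beta$ modulo $\alpha$, so some unary
polynomial maps it to $(0,c)$ modulo $\alpha$. Therefore
$\po p(0,\ov x)\mathrel\alpha\po p(c,\ov x)$ holds iff
$m_{\po f\circ\po p}(\ov x)=0$ for all unary polynomial operations $\po f$.
Multipliers in one variable are constant on $\gamma$-classes, by the term
condition. They separate these classes, by \eqref{eq-binary}. So the indicator
of the $j$-th condition is the multiplier of some $\po p_j$ of size $O(L)$ with
boundedly many occurrences of $z$.

By (M3), the $\omega$-th iterate of $\po p_j^\circ(\cdot,\ov x)$ on $U$ is the
identity if the $j$-th condition holds, and is constantly $0$ otherwise. Compose
these $t$ iterates and evaluate at $c$.
\end{proof}

\begin{df}
A nonempty proper subset $Y$ of $A$ is \emph{conjunctive} if there are $0\neq c$
in $A$ and polynomials $\po c_t(x_1,\ldots,x_t)$ of depth $O(t)$, computable in
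time $2^{O(t)}$, that equal $c$ on $Y^t$ and $0$ elsewhere.
\end{df}

\begin{lm}\label{lm-conj}
If a congruence $\theta$ of a Maltsev algebra $\m A$ is not supernilpotent, then
some conjunctive set separates a pair in $\theta$.
\end{lm}

\begin{proof}
Suppose (S1) fails at $\alpha\prec\beta$. If this quotient is abelian, then
$\theta\not\leq\gamma$, and every $\gamma$-class is conjunctive by
Lemma~\ref{lm-test}. If it is nonabelian, note that
$\theta\wedge\beta\not\leq\alpha$. By (M1) and (M2), a polynomial $\po f$ with
range $U=\{0,1\}$ separates a pair in $\theta$, and $\po f^{-1}(1)$ is
conjunctive.

Now suppose that (S1) holds and (S2) fails at $\mu$. We first work in
$\m A/\mu$, whose monolith has some characteristic $p$. Choose
$\delta^-\prec\delta$ below the image of $\theta$ such that this quotient has
characteristic $q\neq p$, while all prime quotients below $\delta^-$ have
characteristic $p$. Let $U$ be a minimal set of $\delta^-\prec\delta$. By (M3),
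$\delta^-$ is trivial on $U$, so a trace is a vector space of characteristic
$q$. Pick $a\neq b$ in a trace and let $Q=\{a+j(b-a):j\in\F_q\}$.

Since $\Theta(a,b)$ contains the monolith, a unary polynomial $\po f$ maps
$(a,b)$ to a nontrivial pair of the monolith. By (M1), $\po f(Q)$ lies in one
$\delta^-$-class. So there are $\alpha\prec\beta\leq\delta^-$ such that
$\po f(Q)$ lies in one $\beta$-class but not in one $\alpha$-class.

Lift $a,b$ to a $\theta$-related pair of $\m A$, lift $\po e_U$ and $\po f$, and
put $0=\po f(a)$. For $y\in A$ define an operator on the unary polynomial
operations of $\m A$ by
\[
(\Delta_yF)(x)=d\bigl(F(\po e_U\,d(x,a,y)),\,F(\po e_U(x)),\,0\bigr).
\]
Each $\Delta_y$ fixes the constant function $0$, and $\Delta_a$ maps every $F$ to
it. So $\Delta_a$ is a zero of the finite monoid generated by these operators.

On $Q$ and modulo $\alpha$, the operator $\Delta_b$ acts on $\po f$ and its
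iterated images as the usual difference operator on functions from $\Z_q$ to an
$\F_p$-space. As $p\neq q$, that operator is injective on functions with sum
zero. Hence no power of $\Delta_b$ is zero.

Choose a minimal nonzero idempotent $\varepsilon=u\Delta_bv$ in the ideal
generated by $\Delta_b$. For every $y$, the idempotent
$\varepsilon_y=(\varepsilon u\Delta_yv\varepsilon)^\omega$ is $\varepsilon$ or
zero. The set $Y=\{y:\varepsilon_y=\varepsilon\}$ contains $b$ but not $a$.
Choose $F$ and $x_0$ with $c=(\varepsilon F)(x_0)\neq0$, and put
\[
\po c_t(y_1,\ldots,y_t)=(\varepsilon_{y_1}\cdots\varepsilon_{y_t}F)(x_0).
\]
Each operator adds a constant to the depth, so $Y$ is conjunctive.
\end{proof}

A conjunction of logarithmic arity lets us look up an edge of a graph.

\begin{lm}\label{lm-lookup}
Let $\m X$ and $\m C$ be Maltsev algebras, $Y$ a nonempty proper subset of $X$,
and $0\neq c$ in $C$. Let $\po c_t\colon X^t\to C$ equal $c$ on $Y^t$ and $0$
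elsewhere. Given an $n$-vertex graph, put $t=\lceil\log_2n\rceil$. There are a
partial map $\nu$ from $X^t$ onto the vertices and an expression
$\po r(\ov x,\ov y)$ that equals $c$ if $\nu(\ov x)\nu(\ov y)$ is an edge and $0$
otherwise. It is a balanced tree of operations $d(\cdot,0,\cdot)$ with at most
$n^2$ leaves. Each leaf is some $\po c_{O(t)}$ applied to unary polynomials of
the variables.
\end{lm}

\begin{proof}
Consider the intersections of preimages of $Y$ under unary polynomials. Let
$Y_0\subseteq Y$ be a minimal nonempty one. Pick $b\in Y_0$ and $a\notin Y$. The
set $Y_1=\{x:d(b,x,a)\in Y\}$ contains $a$ but not $b$. By minimality it is
disjoint from $Y_0$.

Name the vertices by strings $u\in\{0,1\}^t$, and let $\nu(\ov x)=u$ if
$x_j\in Y_{u_j}$ for all $j$. For each ordered edge $uv$, one leaf tests
$\nu(\ov x)=u$ and $\nu(\ov y)=v$. At most one leaf equals $c$, and
$d(c,0,0)=d(0,0,c)=c$.
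\end{proof}

\begin{lm}\label{lm-rank}
If $\m A$ does not have rank at most two, then $\poleq(\m A)$ is clique-hard, by
instances of depth $O(k^2+\log n)$. If $\m A$ is not solvable, the problem is
\textup{\textsf{co-NP}}-complete.
\end{lm}

\begin{proof}
If $\m A$ is not solvable, (M2) lets us simulate monotone Boolean formulas of
logarithmic depth. Their equivalence problem is \textsf{co-NP}-complete.

Let $\m A$ be solvable, and let $\lambda$ consist of the pairs that no
conjunctive set separates. The preimage of a conjunctive set under a unary
polynomial is conjunctive, empty or all of $A$. So $\lambda$ is a congruence,
and it is supernilpotent by Lemma~\ref{lm-conj}. By assumption $\m A/\lambda$ is
not supernilpotent, and so it has a conjunctive set. Lemma~\ref{lm-lookup} gives
a polynomial $\po r$ of depth $O(\log n)$ which, modulo $\lambda$, equals $c$ on
edges and $0$ elsewhere.

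Some conjunctive set $Y$ of $\m A$ separates $c/\lambda$ from $0/\lambda$. After
taking its preimage under $d(c,x,0)$ if necessary, it contains $c/\lambda$.
Apply the conjunction for $Y$ to the polynomials $\po r(\ov x_i,\ov x_j)$ with
$1\leq i<j\leq k$. It takes its accepting value somewhere iff there is a
$k$-clique.
\end{proof}

\section{A factorisation principle}

From now on $\m A$ has rank at most two, witnessed by a congruence $\lambda$.
Fix a prime quotient $\alpha\prec\beta$ with characteristic $p$ and centraliser
$\gamma$. By (S1) we have $\lambda\leq\gamma$, so $\m B=\m A/\gamma$ is
supernilpotent. Let $M$ be the abelian group underlying $\m B/[1,1]$.

We recall how $\m A$ acts on this quotient \cite[Chapters 5 and 9]{FM}, working
modulo $\alpha$. For $u\mathrel\beta v\mathrel\gamma v'$, identify the pair
$(u,v)$ with $(d(u,v,v'),v')$. This is a congruence of the algebra of
$\beta$-related pairs. Call the quotient $\m V$ and write $\langle u,v\rangle$
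for the class of $(u,v)$. The algebra $\m V$ is the disjoint union of the fibres
$V_b=\{\langle u,v\rangle:v\in b\}$, where $b\in B$. Each fibre is an
$\F_p$-space with $\langle u,v\rangle+\langle v,v'\rangle=\langle u,v'\rangle$,
and we identify its zero with $b$. A basic operation $f$ induces linear maps
$V_{b_1}\times\dots\times V_{b_k}\to V_{f(b_1,\ldots,b_k)}$.

Let $S$ be the monoid of maps on $V$ generated by the translations
\[
\xi\mapsto f(b_1,\ldots,b_{i-1},\xi,b_{i+1},\ldots,b_k)
\qquad(f\text{ basic},\ b_j\in B).
\]
This is where the signature enters. A \emph{letter} is such a translation with
the $b_j$ replaced by polynomials in $\ov x$. A \emph{word} is a composition of
letters. It defines a map $w\colon B^n\to S$, and it can be written as a
polynomial $\po w(z,\ov x)$ of $\m A$ in which $z$ occurs once. Every element of
$S$ is a constant word.

\begin{lm}\label{lm-words}
Conditions $w(\ov x)\in S'$, with $w$ a word and $S'\subseteq S$, are of the kind
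allowed in Lemma~\ref{lm-test}, with $L$ linear in the size of $w$.
\end{lm}

\begin{proof}
It suffices to express $w(\ov x)\langle u,v\rangle=\langle u',v'\rangle$. Choose
unary polynomials $\po h$ and $\po h'$ that map $(c,0)$ to $(u,v)$ and to
$(u',v')$ modulo $\alpha$. Put $\po q(z,\ov x)=\po w(\po h(z),\ov x)$ and
\[
\po p(z,\ov x)=d\bigl(d(\po q(z,\ov x),\po q(0,\ov x),v'),\,\po h'(z),\,v'\bigr).
\]
The condition holds iff $\po q(0,\ov x)\mathrel\gamma v'$ and
$\po p(0,\ov x)\mathrel\alpha\po p(c,\ov x)$.
\end{proof}

For an idempotent $e\in S$ let $G_e$ be the group of units of $eSe$. We call
\[
Z(e,w)=\{\ov x\in B^n: ew(\ov x)e\in G_e\}
\]
a \emph{survival set} for $e$. The non-units of $eSe$ form an ideal, so
\begin{equation}\label{eq-meet}
Z(e,wew')=Z(e,w)\cap Z(e,w').
\end{equation}

\begin{df}\label{df-gentle}
An algebra is \emph{gentle} if it has rank at most two and the following hold
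for every prime quotient and every nonempty survival set $Z=Z(e,w)$.
\begin{itemize}
\item[(G1)] $Z$ is the preimage of a coset of a subgroup of $M^n$.
\item[(G2)] For $\ov z\in Z$, the map
$g(\ov x)=ew(\ov x)e\,(ew(\ov z)e)^{-1}$ on $Z$ takes its values in a nilpotent
subgroup of $G_e$. For each prime $q$, the $q$-component of $g(\ov x)$ depends
only on $\ov x^{(q)}$.
\item[(G3)] Let $w'$ be a word such that $E=w'(Z)$ is a subsemigroup of $S$.
Identify $s,s'\in E$ if $\ell sr=\ell s'r$ for all $\ell,r\in S$ with
$\ell Er\subseteq G_e$. Then all idempotents of the quotient semigroup lie in
its minimal ideal.
\end{itemize}
An algebra of rank at most two is \emph{rigid} if every survival set is empty or
all of $B^n$.
\end{df}

\begin{lm}\label{lm-hard}
If \textup{(G1)} fails, then $\poleq(\m A)$ is
\textup{\textsf{co-NP}}-complete. If \textup{(G2)} or \textup{(G3)} fails, then
it is clique-hard.
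\end{lm}

\begin{proof}
Suppose (G1) fails for $Z$. Let $b\mathrel\theta b'$ if every unary survival set
for $e$ that contains $b$ contains $b'$. This quasiorder is preserved by unary
polynomials, so it is a congruence of $\m B$. Its classes are survival sets by
\eqref{eq-meet}. Changing one coordinate at a time shows that $Z$ is a union of
products of $\theta$-classes.

Consider the relational structure on $B/\theta$ formed by $Z/\theta$, the
singletons and the graphs of the basic operations. All these relations come from
survival sets for $e$, because $f(\ov x)\mathrel\theta y$ iff
$d(f(\ov x),y,b)\mathrel\theta b$. By \eqref{eq-meet} and Lemma~\ref{lm-words},
its constraint satisfaction problem reduces to the complement of $\poleq(\m A)$.
By \cite{BJK} that problem is \textsf{NP}-complete unless the structure has a
Taylor polymorphism.

Assume that it has one. The polymorphisms commute with $d$, so they form an
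abelian algebra. A finite abelian algebra with a Taylor term has a Maltsev term
$m$ \cite[Chapters 7 and 9]{HM}. Then
\[
m(x,y,z)=m\bigl(d(x,y,y),d(y,y,y),d(y,y,z)\bigr)=d(x,y,z),
\]
so $d$ is a polymorphism. Thus $\m B/\theta$ is abelian and $Z/\theta$ is a
coset, contrary to the choice of $Z$.

We may now assume (G1). Then $(Z;d)$ is a Maltsev algebra, and it is the product
of its $q$-components.

Suppose (G2) fails, and let $\Gamma$ be the group generated by $g(Z)$. Let $\m C$
be the algebra on $Z\times\Gamma$ with two operations. The first acts as $d$ on
$Z$ and as $xy^{-1}z$ on $\Gamma$. The second is
$(\ov x,h)\mapsto(\ov x,g(\ov x))$. If $\m C$ were supernilpotent, then $\Gamma$
would be nilpotent and the second operation would respect the decomposition by
primes, which is (G2). So Lemmas~\ref{lm-conj} and~\ref{lm-lookup} give an edge
polynomial $\po r$ over $\m C$ of depth $O(\log n)$.

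Replace each input from $\Gamma$ by a product of $|\Gamma|$ values of $g$ at new
variables ranging over $Z$. These products cover $\Gamma$, since $g(\ov z)=e$.
The $Z$-component of $\po r$ becomes a tuple of polynomials of $\m B$, and its
$\Gamma$-component becomes a word, both of size $n^{O(1)}$. By \eqref{eq-meet}, a
single word tests that all blocks of variables lie in $Z$. Lemma~\ref{lm-test}
combines this test with the $\binom k2$ edge tests.

Suppose (G3) fails. Let $K$ be the minimal ideal of the quotient of $E$, and let
$f$ be a minimal idempotent outside $K$. Choose an idempotent $f_0\leq f$ in $K$.
We compute in the quotient, and use representatives in $E$ as constants. For
$\ov x\in Z$, the idempotent $y(\ov x)=(fw'(\ov x)f)^\omega$ equals $f$ or lies
in $K$, and both cases occur. Let $Y$ be the set on which it equals $f$. Put
\[
\Pi=y(\ov x_1)\cdots y(\ov x_t),\qquad
\Pi'=\Pi\,(f_0\Pi f_0)^{2\omega-1}\,\Pi .
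\]
If all $\ov x_j$ lie in $Y$, then $\Pi=f$ and $\Pi'=f_0$. Otherwise $\Pi\in K$.
In that case $\Pi(f_0\Pi f_0)^{2\omega-1}$ is an idempotent that generates the
same right ideal as $\Pi$, so $\Pi'=\Pi$.

Choose $\ell,r$ with $\ell Er\subseteq G_e$ and $\ell fr\neq\ell f_0r$. The word$\ell\Pi r\,(\ell\Pi'r)^{2\omega-1}$ has length $O(t)$. It takes one fixed value
different from $e$ on $Y^t$, and the value $e$ on the rest of $Z^t$. Apply
Lemma~\ref{lm-lookup} with $\m X=(Z;d)$ and $\m C=G_e$, and finish as in the
previous case.
\end{proof}

We now show that these are the only obstacles to a degree bound. We use the
factorisation theorem of Simon \cite{Sim}. It says that every product in a finite
semigroup can be bracketed as a tree whose height is bounded in terms of the
semigroup, such that the children of any node with more than two children all
have the same idempotent value.

\begin{lm}\label{lm-degree}
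Let $\m A$ be gentle. The $q$-component of the map $g$ in \textup{(G2)} is
$q$-simple of bounded degree on $Z$. The bound does not depend on $w$.
\end{lm}

\begin{proof}
By (D) we may replace all arguments of the letters by distinct variables. By (G2)
we may then fix all components other than the $q$-component to those of $\ov z$,
and this is a polynomial substitution. So let $w=w_1\cdots w_m$, where the
letters use disjoint sets of variables and depend only on their $q$-components.
We show that $ew(\ov x)e$ is $q$-simple of bounded degree on $Z$, regarding the
variables as ranging over $B_q$.

\emph{Frames and arrows.} For $0\leq j\leq m$ put $\ell_j=ew_1\cdots w_j$ and
$r_j=w_{j+1}\cdots w_me$. The \emph{splice} of $\ov x$ and $\ov y$ at $j$ agrees
with $\ov x$ on the variables of the first $j$ letters, and with $\ov y$ on the
others. For $\ov x,\ov y\in Z$ write $\ov x\sim_j\ov y$ if this splice lies in
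$Z$.

By (G1), $\sim_j$ is an equivalence whose classes come from the cosets of a
subgroup. It has at most $|S|$ classes, since $\ell_j(\ov x)=\ell_j(\ov y)$
implies $\ov x\sim_j\ov y$. The class of $\ov x$ is therefore determined by
boundedly many characters of the $q$-part of $M^n$. By (D) it is $q$-simple of
bounded degree. The class determines, and is determined by, the pair
\[
X_j(\ov x)=\bigl(\{\ell_j(\ov y):\ov y\sim_j\ov x\},\
\{r_j(\ov y):\ov y\sim_j\ov x\}\bigr).
\]

Call a pair $X=(\mathcal L,\mathcal R)$ of nonempty subsets of $S$ a \emph{frame}
if $\mathcal L\mathcal R\subseteq G_e$. An \emph{arrow} from $X$ to
$X'=(\mathcal L',\mathcal R')$ is a triple $(X,s,X')$ with
$\mathcal Ls\subseteq\mathcal L'$ and $s\mathcal R'\subseteq\mathcal R$. Arrows
compose by multiplying their middle entries. Two arrows $(X,s,X')$ and
$(X,s',X')$ are \emph{equivalent} if $\ell sr=\ell s'r$ for all
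$\ell\in\mathcal L$ and $r\in\mathcal R'$. Equivalence is compatible with
composition.

For an interval $I=(i,j]$ let $w_I=w_{i+1}\cdots w_j$. Splicing shows that
\[
a_I(\ov x)=(X_i(\ov x),w_I(\ov x),X_j(\ov x))
\]
is an arrow for each $\ov x\in Z$. Let $E_I$ be the set of these arrows. If $I'$
begins where $I$ ends, splicing also gives $E_{I\cup I'}=E_IE_{I'}$, the set of
all defined composites. The sets of arrows form a semigroup of bounded size, and
we take a factorisation tree for the product of the sets $E_{\{j\}}$ in it.

We prove by induction on the height of a node $I$ that the equivalence class of
$a_I(\ov x)$ is $q$-simple of bounded degree. At the root this class determines
$ew(\ov x)e$, so the lemma will follow. At a leaf, the class is a function of two
frames and boundedly many variables. At a binary node, it is a function of the
classes at the two children.

\emph{Idempotent nodes.} Let the children be $I_1,\ldots,I_t$, with $E_{I_u}=E$
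for all $u$ and $EE=E$. Let $\rho$ be the set of pairs $(X,X')$ joined by an
arrow in $E$. By (G1) it corresponds to a coset in a product of two groups. Hence
it is a union of rectangles $P_v\times P'_v$, where the $P_v$ partition the
sources and the $P'_v$ partition the targets. The targets of $E_{I_1}$ are the
sources of $E_{I_2}$, so these are partitions of the same set. Since
$\rho\circ\rho=\rho$, the set $P'_v$ meets only $P_v$. So $\rho$ is an
equivalence relation. We call the arrows within one of its classes a
\emph{component}.

For a frame $X=(\mathcal L,\mathcal R)$, let $E_X\subseteq S$ be the semigroup of
middle entries of the loops at $X$ in $E$. Fix $\ell\in\mathcal L$ and
$r\in\mathcal R$. Splicing gives $E_X=w_{I_1}(Z(e,\ell w_{I_1}r))$. Therefore
(G3) applies to $E_X$. The equivalence of arrows is coarser than the one in
(G3). So, up to equivalence, every idempotent loop at $X$ lies in the minimal
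ideal of the loops at $X$.

Every arrow in $E$ is a product of arbitrarily many arrows in $E$, so it has an
idempotent loop as a factor. Any other arrow of the same component is a factor of
some loop at the same frame. Thus, up to equivalence, each arrow of a component
is a factor of every other one. The equivalence classes in a component, together
with a zero for undefined composites, form a finite $0$-simple semigroup. By the
theorem of Rees it is a Rees matrix semigroup over a group $\Gamma$, with some
sandwich matrix $R$.

This group is a $q$-group. To see this, take an idempotent $f$ in the minimal
ideal of $E_X$. Then $fE_Xf$ is a subgroup of $G_f$ that maps onto $\Gamma$. All
its elements, $f$ included, are values of $fw_{I_1}f$ on $Z(f,w_{I_1})$. Apply
(G2) with a base point at which the value is $f$. The word $w_{I_1}$ depends only
on $q$-components, so all other components of these values are trivial.

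For $\ov x\in Z$, all the arrows $a_{I_u}(\ov x)$ lie in one component. If their
Rees coordinates are $(i_u,g_u,j_u)$, then their product is
\[
\bigl(i_1,\ g_1R_{j_1i_2}g_2R_{j_2i_3}\cdots g_t,\ j_t\bigr).
\]
Each factor in the middle entry is a function of the classes at one or two
children. For each component, define these factors to be $1$ when $\ov x$ leads
to another component. By the induction hypothesis and (D), their product is
$q$-simple of bounded degree, however large $t$ is. The component, $i_1$ and
$j_t$ depend only on the first and last child. This completes the induction.
\end{proof}

\section{Polynomial equivalence}

By an \emph{equation} we mean a condition $P(\ov x)=0$, where
$P\colon A^n\to\F_q$ has bounded degree and $q$ is a bounded prime. A \emph{cell}
is the subset of $A^n$ defined by boundedly many equations and boundedly many
survival sets. By (G1), the survival sets of a gentle algebra are preimages of
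cosets in $(\m A/[1,1])^n$. In a rigid algebra they can be omitted.

\begin{lm}\label{lm-normal}
Let $\m A$ have rank at most two and let $\mu$ be a meet irreducible congruence.
There is a prime $p$ such that, for every polynomial $\po t$ and every $a\in A$,
the indicator $[\po t(\ov x)\mathrel\mu a]$ is an $\F_p$-linear combination of
the indicators of
\begin{enumerate}
\item $N^{O(1)}$ cells, if $\m A$ is gentle and $\po t$ has size $N\geq2$;
\item $2^{O(h)}$ sets defined by $O(h)$ equations each, if $\po t$ has depth
$h\geq1$.
\end{enumerate}
\end{lm}

\begin{proof}
By (S2), all prime quotients between $\mu$ and $\mu\vee\lambda$ have one
characteristic $p$. Call an $\F_p$-valued function \emph{short} if it has a
representation of the required kind. Sums of $N^{O(1)}$ short functions (or of
$2^{O(h)}$ in case (2)) are short. So is every function of boundedly many short
functions.

We prove the statement for each congruence in a maximal chain from
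$\mu\vee\lambda$ down to $\mu$. It holds at the top by (D), because
$\m A/(\mu\vee\lambda)$ is supernilpotent. Assume it for $\beta$, let
$\alpha\prec\beta$ be the next step, and use the notation of Section 4.

Choose a representative $\sigma(u)$ in the $\beta$-class of each $u$. For a node
$v$ of $\po t$ with value $u_v$, put $\xi_v=\langle u_v,\sigma(u_v)\rangle$. We
view $\xi_v$ in $W=\bigoplus_{b\in B}V_b$, on which $S$ acts linearly. The
$\beta$-class of $u_v$ and the vector $\xi_v$ determine $u_v$ modulo $\alpha$. If
$v$ is labelled by $f$ and has children $v_1,\ldots,v_k$ with values
$b_1,\ldots,b_k$ in $\m B$, then
\[
\xi_v=\kappa_v+\sum_{i=1}^kf(b_1,\ldots,\xi_{v_i},\ldots,b_k),\qquad
\kappa_v=\bigl\langle f(\sigma(u_{v_1}),\ldots,\sigma(u_{v_k})),\,
\sigma(u_v)\bigr\rangle .
\]
At a leaf put $\kappa_v=\xi_v$. The coordinates of $\kappa_v$ are short, as they
depend only on one variable or on the $\beta$-classes at the children. Unfolding
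the recursion gives
\[
\xi_{\mathrm{root}}=\sum_v w_v(\ov x)\,\kappa_v ,
\]
where $w_v$ is the word read along the path from the root to $v$. It remains to
show that the matrix entries of $w=w_v$ on $W$ are short.

In case (2), $w(\ov x)$ is determined by the values of $O(h)$ polynomials of
$\m B$. Sum over these values and use (D).

In case (1), put the action of $S$ in block triangular form along a composition
series of $W$. When we multiply out the letters of $w$, each summand uses fewer
than $\dim W$ off-diagonal blocks. So an entry of $w$ is a sum of $N^{O(1)}$
products of boundedly many factors. Each factor is an entry of a single letter,
which is short by (D), or an entry of a subword $w'$ on a simple module $W'$.

Let $e$ be an idempotent with $eW'\neq0$ and with $SeS$ minimal. Then the
non-units of $eSe$ annihilate $W'$ \cite[Chapter 5]{Ste}. The image of $\F_pS$ in
$\operatorname{End}W'$ is a simple algebra, so $1=\sum_jc_js_jes'_j$ on $W'$ for
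some $c_j\in\F_p$ and $s_j,s'_j\in S$. Hence, on $W'$,
\[
w'=\sum_{j,l}c_jc_l\;s_j\,(es'_jw's_le)\,s'_l .
\]
The expression in parentheses acts as zero outside its survival set. Inside that
set, its fibres are cells by Lemma~\ref{lm-degree}. So the entries of $w'$ are
short.
\end{proof}

\begin{lm}\label{lm-dense}
Assume CDH. Let $s\geq2$, and let $F\colon A^n\to\F_p$ be a nonzero linear
combination of the indicators of $s$ sets, each defined by $O(\log s)$ equations.
Then $F$ is nonzero on a fraction $s^{-O(1)}$ of $A^n$.
\end{lm}

\begin{proof}
Let $\delta$ be this fraction, and go through the variables in order. If every
value of the current variable occurs in the support, fix it to the rarest value.
This does not increase the density of the support in the remaining variables.
Otherwise restrict it to one value that occurs and one that does not, and
continue with the former. This increases that density by a factor of at most
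$|A|$. We end with a Boolean cube of dimension $t\geq\log_{|A|}(1/\delta)$ on
which $F$ has exactly one nonzero value. After scaling and relabelling, $F$ is
the conjunction on this cube.

In each of the $s$ sets, the equations over $\F_p$ multiply out to a polynomial
of degree $D=O(\log s)$. It has at most $\binom t{\leq D}$ monomials, and each
monomial can be read as a system of at most $D$ equations over another prime
field. For $q\neq p$ we have
\[
[P_1=\dots=P_r=0]=q^{-r}\sum_{a\in\F_q^r}
\Bigl(\Bigl[\sum_i a_iP_i=0\Bigr]-\Bigl[\sum_i a_iP_i=1\Bigr]\Bigr).
\]
Single equations modulo distinct primes merge into one equation modulo their
product. So CDH gives $s^{O(1)}\binom t{\leq D}\geq2^{\Omega(t)}$, and therefore
$t=O(\log s)$.
\end{proof}

\begin{thm}\label{thm-main}
Let $\m A$ be a finite algebra from a congruence modular variety.
\begin{enumerate}
\item If $\m A$ is not gentle, then $\poleq(\m A)$ is clique-hard.
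\item Assume CDH. If $\m A$ is gentle and rigid, then inequivalent polynomials of
size at most $N$ differ on a fraction $N^{-O(1)}$ of all inputs. In particular,
$\poleq(\m A)$ is in \textup{\textsf{co-RP}}.
\item If $\m A$ is not both gentle and rigid, then no such bound on the fraction
holds.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) follows from Lemmas~\ref{lm-rank} and~\ref{lm-hard}.

For (2), inequivalent polynomials $\po t$ and $\po t'$ differ somewhere modulo a
meet irreducible $\mu$. The indicator of such a difference is
\[
1-\sum_{a\in A/\mu}[\po t(\ov x)\in a]\,[\po t'(\ov x)\in a].
\]
By Lemma~\ref{lm-normal} it is a linear combination of $N^{O(1)}$ indicators of
cells. By rigidity these cells are defined by equations alone, so
Lemma~\ref{lm-dense} applies.

For (3), first let $\m A$ be nonsolvable, or of rank at most two and not rigid.
Then (M2), or \eqref{eq-meet} and Lemma~\ref{lm-words}, give a polynomial of size
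$t^{O(1)}$ that tests $t$ independent nontrivial conditions. It accepts a
positive but exponentially small fraction of the inputs.

In the remaining cases, one of the reductions from clique in
Lemmas~\ref{lm-rank} and~\ref{lm-hard} applies. Run it on a graph that consists
of one $k$-clique and isolated vertices. An accepted input must encode the $k$
vertices of the clique, and each of their $k\lceil\log_2n\rceil$ bits is a
separate nontrivial condition. The accepted fraction is thus positive and at most
$k!\,n^{-\Omega(k)}$, while the size is $2^{O(k^2)}n^{O(1)}$. Let $k$ be a large
constant.
\end{proof}

For shallow polynomials the signature no longer matters, and the rank alone
decides.

\begin{thm}\label{thm-depth}
Assume CDH and that clique has no randomised fixed-parameter algorithm. For a
finite algebra $\m A$ from a congruence modular variety, polynomials of depth $h$
can be tested for equivalence in randomised time $2^{O(h)}$ if and only if $\m A$
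has rank at most two.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lm-rank}. Sufficiency is proved as
Theorem~\ref{thm-main}(2), using Lemma~\ref{lm-normal}(2).
\end{proof}

\begin{cor}
Make the assumptions of Theorem~\ref{thm-depth}, and let $\m A$ be a finite
quasigroup or loop. Then $\poleq(\m A)$ has a randomised polynomial time
algorithm if and only if $\m A$ has rank at most two and satisfies
\textup{(G2)}.
\end{cor}

\begin{proof}
All translations of the basic operations are permutations, so $S$ is a group.
Rigidity, (G1) and (G3) are then automatic.
\end{proof}

If $\m A$ is a group, a word acts by
$\xi\mapsto\po u(\ov x)\xi^{\pm1}\po v(\ov x)$, where $\po u$ and $\po v$ are
polynomials of the nilpotent group $\m B$. So (G2) holds, and we recover the
classification of groups in \cite{IKK25}. The classification of $\ceqv$ given
there also holds under the assumptions of Theorem~\ref{thm-depth}. Its algorithm
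needs only CDH, non-nilpotent algebras give \textsf{co-NP}-complete problems
\cite{IKK22}, and Lemma~\ref{lm-rank} covers the rest.

For loops, (G2) is a real restriction. Define a loop on $\F_3\times\Z_5$ by
\[
(u,a)(v,b)=(\varphi(b)u+v,\ a+b),\qquad
\varphi(0)=1,\quad\varphi(b)=-1\ \text{ for }b\neq0.
\]
It has rank two, and its multiplication group is metabelian. However, the
$2$-component of a right translation is the sign $\varphi(b)$, which depends on
the $5$-component of the parameter. So (G2) fails. Identity checking in this loop
is clique-hard, although under CDH it is easy for polynomials of logarithmic
depth.

\end{document}
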